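\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\wESO}{\mathrm{wESO}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sum}{{\textstyle\bigoplus}}
\newcommand{\Prod}{{\textstyle\bigotimes}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title{The Weighted Fagin Theorem without Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fagin's theorem identifies $\NP$ with existential second-order logic. Badia, Droste, Noguera, and Paul extended it to Turing machines with weights in any semiring $\Sr$: weighted existential second-order logic captures $\NP[\Sr]$ over ordered structures, and over all finite structures if $\Sr$ is idempotent and commutative. We give a short, self-contained proof of both statements. Our sentence contains no table of configurations. It sums over relations recording only which transition is executed when and where, and three first-order axioms single out the accepting computations. For the converse, one evaluation loop with one invariant replaces the inductive composition of machines.
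\end{abstract}

\section{Introduction}

Descriptive complexity measures a problem by the logic needed to define it. Its first result, due to Fagin~\cite{Fagin}, says that a property of finite structures is in $\NP$ exactly when an existential second-order sentence defines it. The usual proof quantifies over a \emph{tableau}, which lists the state, the head position, and the whole tape at every moment of a computation.

Weighted Turing machines~\cite{Damm,Kos} attach an element of a semiring $\Sr$ to each transition, multiply these elements along a computation, and add over the accepting computations. Polynomial time gives a class $\NP[\Sr]$, which specializes to familiar decision, counting, and optimization classes. Badia, Droste, Noguera, and Paul~\cite{BDNP,BDNPj} characterized it by a weighted logic in the style of Droste and Gastin~\cite{DG}. Weights make the task more delicate. Each computation must have exactly one witness, since addition need not be idempotent, and its weights must be multiplied in the right order, since multiplication need not be commutative.

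\medskip
\noindent{\bf Our contribution.}
We give a simpler proof of their characterization (Theorem~\ref{main}), in its full generality. It uses no earlier logical characterization of a complexity class, weighted or classical.
\begin{itemize}
\item We replace the tableau by the list of executed steps (Lemma~\ref{trace}). The tape becomes a first-order definable function of this list. The witness is then the computation itself, so it is unique and its weight can be read off directly.
\item We write this sentence over words. One syntactic substitution (Lemma~\ref{blocks}) carries it to any vocabulary and any polynomial time bound, with no arithmetic on positions and no exception for small structures.
\item We evaluate a sentence by a single loop working on a list of subformulas (Lemma~\ref{eval}).
\end{itemize}

\medskip
\noindent{\bf Related work.}
The proof in~\cite{BDNP} uses a tableau; our comparisons refer to the arXiv version of April 2024. Counting versions of Fagin's theorem appeared earlier in~\cite{Saluja,Arenas}, and~\cite{SRTM} treats machines whose inputs contain elements of a commutative semiring.

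Our ingredients have classical origins. Recovering a tape symbol from the last visit to its cell is the idea behind Lynch's arity bound for Fagin's theorem~\cite{Lynch}, as presented in~\cite[Ch.~7]{Immerman}. It also underlies the proof of the Cook--Levin theorem in~\cite[Ch.~2]{AB}. The former argument reconstructs head positions by arithmetic, and the latter first makes the machine oblivious. We need neither step, because we can afford to record the head positions. The use of one relation variable per transition, with the weights collected by a product quantifier, follows~\cite{DG}. Lemma~\ref{blocks} is an interpretation by tagged tuples, a standard device that is spelled out for unweighted logic in~\cite{SG}. Treating sums by branching and products by sequential execution is also the principle of the construction in~\cite{BDNP}; compare the inclusion $\mathsf{FP}[\Sr]\subseteq\NP[\Sr]$ in~\cite{Kos}. The short passage from ordered to unordered structures is that of~\cite{BDNP}, following Fagin.

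\section{Weighted Turing machines}

\begin{Def}[Semirings]
A \emph{semiring} $\Sr=\langle S,+,\cdot,0,1\rangle$ consists of a commutative monoid $\langle S,+,0\rangle$ and a monoid $\langle S,\cdot,1\rangle$ satisfying both distributive laws and $0\cdot s=s\cdot0=0$. It is \emph{commutative} if $st=ts$ for all $s,t$, and \emph{idempotent} if $s+s=s$ for all $s$.
\end{Def}

\begin{Def}[Weighted Turing machines]
A \emph{weighted Turing machine} $\M=\langle Q,\Gamma,\Delta,\nu,q_0,F,\Box\rangle$ with input alphabet $\Sigma$ has a finite state set $Q$, an initial state $q_0$, accepting states $F\subseteq Q$, a finite tape alphabet $\Gamma\supseteq\Sigma$ with blank $\Box\notin\Sigma$, transitions
\[
\Delta\subseteq(Q\setminus F)\times\Gamma\times Q\times\Gamma\times\{-1,0,1\},
\]
and weights $\nu\colon\Delta\to S$. The transition $e=\langle q_e,a_e,q'_e,b_e,d_e\rangle$ applies in state $q_e$ when the head reads $a_e$. It writes $b_e$, moves the head by $d_e$, and enters $q'_e$.
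\end{Def}

There is one two-way infinite tape, and the head starts on the first letter of the input $w$. A \emph{computation} on $w$ is a sequence $\gamma=e_0\cdots e_{\ell-1}$ of $\ell\geq0$ transitions that can be executed in turn from the initial configuration. It is \emph{accepting} if it ends in a state of $F$, and its \emph{weight} is $\nu(\gamma)=\nu(e_0)\cdots\nu(e_{\ell-1})$. We only consider machines with finitely many computations on each input.

\begin{Def}[Behavior]
The \emph{behavior} of $\M$ is the series $\|\M\|\colon\Sigma^*\to S$ that maps $w$ to the sum of the weights of the accepting computations on $w$.
\end{Def}

\section{The weighted complexity class}

\begin{Def}
The class $\NP[\Sr]$ consists of the series $\|\M\|$ such that the length of every computation of $\M$ is bounded by a fixed polynomial in the length of the input.
\end{Def}

For example, the Boolean semiring and the semirings $\mathbb N$, $\mathbb Z$, and $\mathbb Z_2$ give $\NP$, $\#\mathsf P$, $\mathsf{GapP}$, and $\oplus\mathsf P$, respectively~\cite{Damm,Kos}. A deterministic polynomial-time subroutine can be run on one tape with transitions of weight $1$. It then affects neither the number of computations nor their weights.

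\section{Weighted logics}

Fix a vocabulary $\tau=\{R_1,\dots,R_j\}$ with arities $r_1,\dots,r_j\geq1$. Structures are finite and nonempty. An \emph{ordered} structure also carries a strict linear order $<$, which formulas may use. A \emph{Boolean formula} $\beta$ is a first-order formula with equality, possibly containing free relation variables. \emph{Weighted formulas} are generated by
\[
\varphi::=\beta\mid s\mid\varphi\oplus\varphi\mid\varphi\otimes\varphi\mid\Sum x.\varphi\mid\Prod x.\varphi\mid\Sum X.\varphi\qquad(s\in S).
\]
The logic $\wESO[\Sr]$ consists of those in which all quantifiers $\Sum X$ stand at the front.

Let $\A$ be an ordered structure with universe $A$, and let $\rho$ be an assignment. The value $\sem{\varphi}(\A,\rho)\in S$ is defined as follows. A Boolean formula has value $1$ if it is true and $0$ otherwise. A constant denotes itself, and $\oplus,\otimes$ denote $+,\cdot$. The quantifier $\Sum x$ adds over $A$, the quantifier $\Sum X$ adds over all relations on $A$ of the arity of $X$, and $\Prod x$ multiplies over $A$ in increasing order. If $\Sr$ is commutative, the order of the factors is irrelevant, so formulas without $<$ also have values in unordered structures. For sentences we omit $\rho$.

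\section{The logical characterization}

An ordered structure $\A$ with $n$ elements is encoded by the binary word
\[
\enc(\A)=\enc(R_1^\A)\cdots\enc(R_j^\A),
\]
where $\enc(R_i^\A)$ lists the $n^{r_i}$ truth values of $R_i^\A$ in the lexicographic order of tuples. For empty $\tau$ the encoding is $0^n$; we cover this case by taking $j=r_1=1$ and reading $R_1(x)$ as $\false$. The length of the encoding is at least $n$, is polynomial in $n$, and determines $n$. The input alphabets of the series below contain $0$ and $1$.

\begin{Def}\label{captures}
The logic $\wESO[\Sr]$ \emph{captures $\NP[\Sr]$ over ordered structures} if
\begin{itemize}
\item[(1)] for each sentence $\varphi$ there is $P\in\NP[\Sr]$ with $P(\enc(\A))=\sem{\varphi}(\A)$ for all ordered $\A$, and
\item[(2)] for each $P\in\NP[\Sr]$ there is a sentence $\varphi$ with the same property.
\end{itemize}
For capture \emph{over all finite structures}, sentences do not use $<$, and the equation is required for the encodings $\enc(\A,\prec)$ under all linear orders $\prec$ of $A$. Accordingly, (2) then concerns the series that define a function of $\A$, that is, those for which $P(\enc(\A,\prec))$ is independent of $\prec$.
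\end{Def}

This independence condition is implicit in~\cite{BDNP}. Without it, the equation could not hold for any sentence.

\begin{Thm}[Weighted Fagin theorem~\cite{BDNP}]\label{main}
For every semiring $\Sr$ and vocabulary $\tau$:
\begin{itemize}
\item[(i)] $\wESO[\Sr]$ captures $\NP[\Sr]$ over ordered structures;
\item[(ii)] if $\Sr$ is idempotent and commutative, it captures $\NP[\Sr]$ over all finite structures.
\end{itemize}
\end{Thm}

We outline the argument here and give it in full in the appendix. For (1), the machine keeps a list of subformulas and repeatedly processes the first one. The weight still to be collected is always the product of the values on the list. In~\cite{BDNP}, by comparison, a new machine is built from earlier ones for each connective and quantifier.

For (2), let $X_e(t,p)$ mean that transition $e$ is executed at time $t$ in cell $p$. The state and the head position are determined by the previous step. The content of a cell is determined by the last step executed there, or by the input if there is none. So it suffices to say that at most one step occurs at a time, that every step is applicable, and that an accepting state is reached.

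This removes several parts of the tableau proof. We have no tape predicates, and hence no axioms to initialize them, keep them consistent, or copy unvisited cells from one moment to the next. We need no formulas to recover a transition from two consecutive configurations. Nor do we modify the machine so that all computations have the same length.

The evaluation loop does not depend on where the quantifiers $\Sum X$ stand. Applying Lemma~\ref{eval} and then Theorem~\ref{main}(i) therefore gives the following.

\begin{Cor}
Over ordered structures, every weighted sentence, with quantifiers $\Sum X$ nested arbitrarily, is equivalent to a sentence of $\wESO[\Sr]$.
\end{Cor}

\section{Conclusions and further work}

The weighted Fagin theorem asks for one witness per computation, and the computation itself can serve as that witness. Since it names the cell scanned at every step, the same encoding may suit the machines of~\cite{SRTM}, which can take a weight from the scanned cell. We have not worked out that extension.

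\appendix
\section{Appendix}

This appendix proves Theorem~\ref{main}. We start with the passage from sentences to machines.

\begin{Lem}\label{eval}
For every weighted sentence $\varphi$ there is a polynomial-time weighted Turing machine $\M$ such that $\|\M\|(\enc(\A))=\sem{\varphi}(\A)$ for all ordered $\A$.
\end{Lem}

\begin{proof}
A \emph{task} is a subformula $\psi$ of $\varphi$ together with an assignment $\rho$ to its free variables. Its value is $\sem{\psi}(\A,\rho)$, and the value of a list of tasks is the product of their values from left to right. The machine computes $n=|A|$ from the length of its input, rejecting if no $n$ fits, and starts a list with the single task $\varphi$. If the list is empty, it accepts. Otherwise it performs a \emph{round}: it removes the first task and acts according to its form.
\begin{enumerate}
\item A Boolean formula: evaluate it by exhaustive search, and reject if it is false.
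\item A constant $s$: take one step of weight $s$.
\item A product ($\otimes$ or $\Prod x$): put its factors, in order, at the front of the list.
\item A sum ($\oplus$, $\Sum x$, or $\Sum X$): choose one summand and put it at the front of the list.
\end{enumerate}
All other steps have weight $1$. The only nondeterminism is in case~4, which has exactly one branch per summand: the machine picks a side, marks one of $n$ cells, or writes the bits of a relation.

A task creates at most $n+1$ tasks, all with shorter formulas. By induction, a task whose formula has $h$ symbols is finished within $1+(n+1)(n+2)^{h-1}\leq(n+2)^h$ rounds. Thus the list has polynomial size, and the machine runs in polynomial time.

We claim that, between rounds, the total weight of the accepting continuations equals the value of the list. Use induction on the maximal number of remaining rounds. For the empty list both are $1$. Otherwise, let $v$ be the value of the list without its first task, and let $v_1,\dots,v_r$ be the values of that task's factors or summands, if any. In the four cases, the induction hypothesis and distributivity give the total weights
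\[
v\ \text{ or }\ 0,\qquad s\,v,\qquad (v_1\cdots v_r)\,v,\qquad v_1v+\dots+v_rv=(v_1+\dots+v_r)\,v .
\]
Each is the value of the first task times $v$. The claim for the initial list is the lemma.
\end{proof}

For the converse we first work over words. We view a nonempty word $u$ over $\{0,1,\Box\}$ as the ordered structure on $\{0,\dots,|u|-1\}$ in which $U_a(p)$ says that position $p$ carries the letter $a$. For any other letter $a$, the expression $U_a(p)$ stands for $\false$. We write $[C]$ for $\true$ or $\false$, according to whether a fixed condition $C$ holds.

\begin{Lem}\label{trace}
For every weighted Turing machine $\M$ there is a $\wESO[\Sr]$-sentence $\varphi_\M$ over words, with only binary relation variables, such that
\[
\sem{\varphi_\M}(\Box^m w\,\Box^m)=\|\M\|(w)
\]
whenever $w\in\{0,1\}^+$ and no computation on $w$ has more than $m$ steps.
\end{Lem}

\begin{proof}
Number the tape cells so that $w$ begins in cell $m$. Then $u=\Box^mw\,\Box^m$ is the initial content of the cells $0,\dots,|u|-1$. The head stays in the cells $0,\dots,2m$, and $2m<|u|$, so the positions of $u$ can serve both as times and as cells.

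Take binary relation variables $\bar X=(X_e)_{e\in\Delta}$. By \emph{row $t$} of $\bar X$ we mean the set of pairs $(e,p)$ with $X_e(t,p)$. The \emph{trace} of a computation $e_0\cdots e_{\ell-1}$ is the value of $\bar X$ whose row $t<\ell$ is $\{(e_t,p_t)\}$, where $p_t$ is the cell in which $e_t$ is executed, and whose other rows are empty. Distinct computations have distinct traces. Define
\begin{align*}
V(t,p)&:=\bigvee_{e}X_e(t,p),\\
\At_q(t,p)&:=\big([q=q_0]\wedge t=0\wedge p=m\big)\vee\bigvee_{e\,:\,q'_e=q}X_e(t-1,p-d_e),\\
\Sym_a(t,p)&:=\big(U_a(p)\wedge\neg\exists s{<}t.\,V(s,p)\big)\\
&\qquad\vee\ \exists s{<}t.\Big(\big(\bigvee_{e\,:\,b_e=a}X_e(s,p)\big)\wedge\neg\exists r.\big(s<r<t\wedge V(r,p)\big)\Big).
\end{align*}
Here $p=m$ abbreviates ``$p$ is the first non-blank position'', and $X_e(t-1,p-d_e)$ is false if either position does not exist. These formulas are first-order and do not depend on $m$ or $w$. At time $t$ they inspect only the rows before $t$. Since a cell holds the symbol last written there, or its initial symbol if it was never written, we have:
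\begin{itemize}
\item[$(*)$] Suppose the rows before $t$ agree with the trace of a computation $\gamma$ of length $t$. Then $\At_q(t,p)$ holds iff $\gamma$ ends in state $q$ with the head on cell $p$, and $\Sym_a(t,p)$ holds iff cell $p$ contains $a$ at the end of $\gamma$.
\end{itemize}
Let $\alpha$ be the conjunction of the three axioms
\begin{gather}
\forall t\,\forall p\,\forall p'\bigwedge_{e,f}\big(X_e(t,p)\wedge X_f(t,p')\to[e=f]\wedge p=p'\big),\tag{A1}\\
\forall t\,\forall p\bigwedge_e\big(X_e(t,p)\to\At_{q_e}(t,p)\wedge\Sym_{a_e}(t,p)\big),\tag{A2}\\
\exists t\,\exists p\bigvee_{q\in F}\At_q(t,p).\tag{A3}
\end{gather}
We show that $\alpha$ holds exactly for the traces of accepting computations. Such a trace satisfies (A1) by definition, and (A2) and (A3) by $(*)$ applied to the prefixes of the computation.

Conversely, let $\bar X$ satisfy $\alpha$. By (A2) and the definition of $\At$, if a row $t>0$ is nonempty, then so is row $t-1$. With (A1), this gives an $\ell$ such that the rows before $\ell$ are singletons and the others are empty. By induction on $t\leq\ell$, the rows before $t$ agree with the trace of a computation $\gamma_t$ of length $t$. Indeed, $\gamma_0$ is empty. If row $t$ is $\{(e,p)\}$, then by (A2) and $(*)$ the computation $\gamma_t$ ends in state $q_e$ reading $a_e$ in cell $p$, so we can take $\gamma_{t+1}=\gamma_te$. Hence $\bar X$ is the trace of $\gamma_\ell$. A time $t$ witnessing (A3) is $0$ or follows a nonempty row, so $t\leq\ell$, and $\gamma_t$ is accepting by $(*)$. No transition leaves $F$, so $t=\ell$.

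Finally, put
\[
\varphi_\M:=\Sum\bar X.\Big(\alpha\otimes\Prod t.\Big(\big(\neg\exists p.\,V(t,p)\big)\oplus\bigoplus_{e\in\Delta}\big((\exists p.\,X_e(t,p))\otimes\nu(e)\big)\Big)\Big).
\]
Only the traces of accepting computations contribute to the outer sum. On the trace of $e_0\cdots e_{\ell-1}$, the factor for $t$ is $\nu(e_t)$ if $t<\ell$ and $1$ otherwise. The factors are multiplied in increasing order of $t$, so their product is the weight of the computation.
\end{proof}

It remains to read the padded word inside the input structure.

\begin{Lem}\label{blocks}
Let $c,k\geq1$. For every $\wESO[\Sr]$-sentence $\varphi$ over words with only binary relation variables, there is a $\wESO[\Sr]$-sentence $\varphi^*$ over $\tau\cup\{<\}$ such that, for all ordered $\A$ and $n=|A|$,
\[
\sem{\varphi^*}(\A)=\sem{\varphi}\big(\Box^{cn^k}\enc(\A)\,\Box^{cn^k}\big).
\]
\end{Lem}

\begin{proof}
Cut the word into $b=2c+j$ blocks: the $j$ words $\enc(R_h^\A)$, with $c$ blocks of $n^k$ blanks on either side. Block $i$ has length $n^{k_i}$, where $k_i$ does not depend on $\A$. The positions are thus the pairs $(i,\bar a)$ with $\bar a\in A^{k_i}$, ordered first by $i$ and then lexicographically.

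We translate each subformula, given a block for each of its free first-order variables. A variable $x$ in block $i$ becomes a tuple $\bar x$ of $k_i$ variables. Below, $x$ is in block $i$ and $y$ is in block $i'$.
\begin{itemize}
\item If $i=i'$, the atoms $x=y$ and $x<y$ become equality and lexicographic comparison of $\bar x$ and $\bar y$. Otherwise they become $\false$ and $[i<i']$.
\item If block $i$ encodes $R_h$, the atoms $U_1(x),U_0(x),U_\Box(x)$ become $R_h(\bar x),\neg R_h(\bar x),\false$. Otherwise they become $\false,\false,\true$.
\item The atom $X(x,y)$ becomes $X^{i,i'}(\bar x,\bar y)$, with a new variable of arity $k_i+k_{i'}$, and $\Sum X$ becomes the string of all $b^2$ quantifiers $\Sum X^{i,i'}$.
\item The formula $\Prod x.\theta$ becomes $(\Prod\bar x.\theta_1)\otimes\dots\otimes(\Prod\bar x.\theta_b)$, where $\theta_i$ is the translation of $\theta$ with $x$ in block $i$. We treat $\exists x$ and $\Sum x$ likewise, using $\vee$ and $\oplus$.
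\item Constants and connectives are kept.
\end{itemize}
By induction, a subformula and its translation have the same value under corresponding assignments. For $\Sum X$, this holds because a binary relation on positions amounts to an independent choice of its $b^2$ restrictions to pairs of blocks. For $\Prod x$, it holds because the nested products run through the positions in increasing order. The other cases are immediate, and the second-order quantifiers remain at the front.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Lemma~\ref{eval} gives condition (1) of Definition~\ref{captures}. For (2), let $P=\|\M\|$ with $\M$ running in polynomial time. Choose $c,k\geq1$ such that, for all $n\geq1$, computations on encodings of $n$-element structures have at most $cn^k$ steps. Lemmas~\ref{trace} and~\ref{blocks} give $\sem{\varphi_\M^*}(\A)=P(\enc(\A))$ for every ordered $\A$.

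(ii) By commutativity, a sentence without $<$ has the same value in $\A$ as in every ordered expansion $(\A,\prec)$. So (1) again follows from Lemma~\ref{eval}. For (2), let $\Sum\bar X.\psi$ be the sentence that part (i) provides for $P$. Replace $<$ in $\psi$ by a new binary variable $L$ to obtain $\psi_L$, and let the Boolean formula $\mathrm{Lin}(L)$ say that $L$ is a strict linear order. By commutativity, the products in $\psi_L$ may be evaluated in the order $L$. Therefore
\[
\sem{\Sum L.\Sum\bar X.(\mathrm{Lin}(L)\otimes\psi_L)}(\A)=\sum_{\prec}P(\enc(\A,\prec)),
\]
where $\prec$ ranges over the linear orders of $A$. This is a nonempty sum of equal terms, so by idempotency it equals each of them.
\end{proof}

\end{document}
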